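\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{The critical bias for long cycles on arbitrary boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maker and Breaker take turns claiming the edges of a graph $G$ of minimum degree at least $k$. Maker takes one edge per turn and Breaker takes $b$. We show that Maker can build a cycle of length at least $k+1$ whenever $b\le(1-o(1))k/\log k$, however many vertices $G$ has. The length is best possible, and so is the bias, asymptotically. For $G=K_{k+1}$ this is Krivelevich's theorem on the critical bias of the Hamiltonicity game.
\end{abstract}

\section{Introduction}

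In the \emph{$(1:b)$ Maker--Breaker game} on a graph $G$, two players alternately claim edges of $G$ that nobody has claimed before. In every round Breaker claims $b$ edges and then Maker claims one. Maker tries to build a prescribed structure from his own edges, and Breaker tries to stop him. The graph $G$ is the \emph{board} and $b$ is the \emph{bias}.

One of the most studied such games is the one in which the board is $K_n$ and Maker wants a Hamilton cycle. Chv\'atal and Erd\H{o}s~\cite{CE} observed that Breaker can isolate a vertex if $b\ge(1+\eps)n/\log n$. Beck~\cite{Beck85} proved that Maker wins for $b\le cn/\log n$, and Krivelevich and Szab\'o~\cite{KSz} raised the constant to $\log2-o(1)$. Finally Krivelevich~\cite{Kriv}, building on work of Gebauer and Szab\'o~\cite{GS}, showed that Maker wins for $b\le(1-\eps)n/\log n$.

Every graph of minimum degree $k\ge2$ has a cycle of length at least $k+1$, and $K_{k+1}$ is the smallest such graph. It is therefore natural to ask whether $K_{k+1}$ is also the worst board on which to build such a cycle. Asymptotically, the answer is yes.

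\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $k_0$ such that the following holds for all $k\ge k_0$. If $G$ has minimum degree at least $k$ and $b\le(1-\eps)k/\log k$, then Maker can build a cycle of length at least $k+1$ in the $(1:b)$ game on $G$.
\end{theorem}

The board $K_{k+1}$ shows that neither the length nor the leading constant can be improved. If a slightly shorter cycle is enough, Maker can cope with a linear bias.

\begin{theorem}\label{thm:linear}
For every $\eps>0$ there are $\beta>0$ and $k_0$ such that the following holds for all $k\ge k_0$. If $G$ has minimum degree at least $k$ and $b\le\beta k$, then Maker can build a cycle of length at least $(1-\eps)k$ in the $(1:b)$ game on $G$.
\end{theorem}

Here the order of the bias is again optimal, as Breaker can keep Maker's graph on $K_n$ acyclic once $b\ge n/2$, see~\cite{BP}.

We have not seen the question above stated in print, and we know of no earlier bound of the right order that is valid for all boards. Krivelevich, Lee and Sudakov~\cite{KLSDirac} treated $n$-vertex boards of minimum degree at least $n/2$, with bias $cn/\log n$. General tools for sparse boards, such as the connectivity theorem of Alon, Hefetz and Krivelevich~\cite{AHK}, need degrees that grow with $\log n$.

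The corresponding question for random subgraphs is well understood. Cycles of length $(1-o(1))k$ were found by Krivelevich, Lee and Sudakov~\cite{KLS} and by Riordan~\cite{Riordan}, and under an average degree condition by Christoph, M\"uyesser and Wigderson~\cite{CMW}. Glebov, Naves and Sudakov~\cite{GNS} determined the threshold for length $k+1$. We use their device of setting aside a maximal family of almost complete subgraphs, so that the cost of a depth-first search can be charged to the remaining vertices.

The game has a difficulty that the random model does not have. Suppose the board consists of many copies of $K_k$ joined by a perfect matching. While Maker plays inside the cliques, Breaker has time to take the whole matching. If Maker takes matching edges first, Breaker can isolate any given one of them in about $\log k$ rounds. Lemma~\ref{lem:links} below deals with this.

Section~\ref{sec:prelim} collects the tools we need, and Section~\ref{sec:proof} contains the proofs of both theorems. We close with some open questions.

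\subsection{Notation}

Graphs are finite and simple, and logarithms are natural. An edge is \emph{free} if it has not been claimed. An \emph{arc} is an edge of $G$ with a direction, going from its \emph{tail} to its \emph{head}. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$.

Extra edges never harm Maker. We may therefore allow him to pass, or to claim an edge that he already owns. Asymptotic notation refers to $k\to\infty$ with all other constants fixed. It is always uniform in $G$, and $k$ is assumed to be large.

\section{Preliminaries}\label{sec:prelim}

\subsection{Beck's criterion}

We use a weighted form of the criterion of Beck~\cite{Beck82}.

\begin{lemma}\label{lem:beck}
Let $\mathcal F$ be a family of sets of free edges, with weights $w(F)\ge0$. Against bias $b$, Maker can ensure that the sets in which he ends up with no edge have total weight at most
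\[
2\sum_{F\in\mathcal F}w(F)\,2^{-|F|/b}.
\]
\end{lemma}

\begin{proof}
Give a set that Maker has not touched the value $w(F)2^{-f/b}$, where $f$ is its current number of free edges. Breaker's first move at most doubles the total value. Maker always claims a free edge for which the sets containing it have the largest total value, say $x$. This lowers the total by $x$. If Breaker then claims $j\le b$ edges of a set, its value is multiplied by $2^{j/b}\le1+j/b$. So his move raises the total by at most $x$. At the end, each untouched set has value $w(F)$.
\end{proof}

\subsection{Depth-first search}

Depth-first search keeps a stack of vertices, which forms a path. If the top vertex has an unvisited neighbour, that neighbour is pushed onto the stack. Otherwise the top vertex is removed and becomes \emph{finished}. An empty stack is restarted at any unvisited vertex. No edge ever joins a finished vertex to an unvisited one. The following consequence is standard, see for example~\cite{BKS}.

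\begin{lemma}\label{lem:path}
Let $X$ and $Y$ be disjoint sets of $m$ vertices in a graph. Suppose that there is an edge between any $h$ vertices of $X$ and any $h$ vertices of $Y$. Then some path alternating between $X$ and $Y$ has at least $2m-4h$ vertices.
\end{lemma}

\begin{proof}
Search the bipartite graph between $X$ and $Y$, and stop when the finished set $S$ and the unvisited set $T$ have equal size. The stack then has even size, so it meets $X$ and $Y$ equally. Hence $|S\cap X|=|T\cap Y|$ and $|S\cap Y|=|T\cap X|$. Both numbers are less than $h$.
\end{proof}

In particular, if any two disjoint $h$-subsets of a set $R$ are joined by an edge, then $R$ spans a path with at least $|R|-4h-1$ vertices.

\subsection{Boosters}

A \emph{booster} of a graph is a non-adjacent pair whose addition makes the graph Hamiltonian or increases the length of its longest path. The next lemma follows from P\'osa's rotation method, see~\cite[Lemma 8.5]{Bol}.

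\begin{lemma}\label{lem:posa}
Let $H$ be connected and non-Hamiltonian, and suppose that $|N(X)|\ge2|X|$ whenever $|X|\le m$. Then $H$ has at least $m^2/2$ boosters.
\end{lemma}

\subsection{Regularity}

A pair $(A,B)$ of disjoint vertex sets is \emph{$\zeta$-regular} if the edge density between any $X\subseteq A$ and $Y\subseteq B$ with $|X|>\zeta|A|$ and $|Y|>\zeta|B|$ is within $\zeta$ of the density between $A$ and $B$. We need the degree form of Szemer\'edi's lemma~\cite[Theorem 1.10]{KoSi}.

\begin{lemma}\label{lem:reg}
For every $0<\zeta<1/2$ there is $T$ with the following property. Every graph $F$ on $n$ vertices has a vertex partition $V_0,V_1,\dots,V_t$ with $t\le T$, and a spanning subgraph $F'$, such that:
\begin{itemize}
\item $|V_0|\le\zeta n$, and the \emph{clusters} $V_1,\dots,V_t$ have equal size and span no edges of $F'$;
\item $\deg_{F'}(v)\ge\deg_F(v)-3\zeta n$ for every vertex $v$;
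\item every pair of clusters is $\zeta$-regular in $F'$, with density $0$ or greater than $2\zeta$.
\end{itemize}
\end{lemma}

The \emph{reduced graph} has the clusters as its vertices, two of them being adjacent if their density in $F'$ is positive.

\section{Proof of the main result}\label{sec:proof}

Fix $0<\eps<1$ and put $\gamma=\eps^4/10^7$. Throughout, $G$ has minimum degree at least $k$. We say that \emph{Maker wins} if he can build a cycle of length at least $k+1$. The following notion is a variant of the pseudo-cliques of~\cite{GNS}.

\begin{definition}
A non-empty set $C\subseteq V(G)$ is a \emph{near-clique} if $|C|\le(1+10\gamma)k$ and $G[C]$ has minimum degree at least $(1-\gamma)k$.
\end{definition}

A vertex of a near-clique $C$ is non-adjacent to at most $11\gamma k$ vertices of $C$. So for $h\ge22\gamma k$, any two disjoint $h$-subsets of $C$ are joined by at least $h^2/2$ edges. There are at most $16^k$ such pairs of subsets. We say that Maker has \emph{$h$-filled} $C$ if he owns an edge between every such pair.

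The proof rests on three lemmas. The first concerns a single near-clique.

\begin{lemma}\label{lem:ham}
Fix $D\ge1$ and $\mu>0$, and let $b\le(1-\eps)k/\log k$. Let $C$ be a near-clique, and let $A$ be a set of at most $D$ vertices outside $C$, each with at least $\mu k$ neighbours in $C$. Then Maker can build a Hamilton cycle of $G[C\cup A]$.
\end{lemma}

The second says that Maker wins if many well-spread edges leave the near-cliques.

\begin{lemma}\label{lem:links}
There is an absolute constant $L\ge1$ with the following property. Fix $0<\sigma\le1$ and $0<\mu\le\Lambda$, and let $b\le k/\log k$. Let $C_1,\dots,C_N$ be near-cliques, $N\ge1$. Let $P_1,\dots,P_N,Z$ be disjoint vertex sets such that $C_i\subseteq P_i$, $|P_i|\le2k$, and every vertex of $P_i$ has at least $\sigma k$ neighbours in $C_i$. Let $E$ be a set of arcs, each going from some $P_i$ to $Z$ or to some $P_j$ with $j\ne i$. Suppose that
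\begin{enumerate}
\item[(i)] every vertex is the tail of at most $\Lambda k$ arcs of $E$;
\item[(ii)] for every $i$ and every vertex $z$, at most $\mu k$ arcs of $E$ go from $P_i$ to $z$;
\item[(iii)] $|E|\ge L(\mu|Z|+\Lambda N)k$.
\end{enumerate}
Then Maker wins.
\end{lemma}

For the third lemma we need some more terminology. Put
\[
\eta=\frac{\gamma^2}{200},\qquad \lambda=\frac{\eta}{4L},\qquad \delta=\frac{\lambda\gamma\eta}{8L},\qquad K=\frac{8L}{\eta^2}.
\]
Let $\mathcal C$ be a family of disjoint near-cliques whose union is as large as possible. The vertices outside this union are the \emph{strays}, and $O$ is the set of strays. Every stray chooses exactly $k$ of its edges and directs them away from itself. These are the \emph{chosen arcs}.
\begin{itemize}
\item A vertex in a member of $\mathcal C$ is \emph{popular} if it receives at least $k/\eta$ chosen arcs.
\item A member of $\mathcal C$ is \emph{heavy} if its vertices receive at least $\delta k^2$ chosen arcs in total. Otherwise it is \emph{light}.
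\item A chosen arc is \emph{lost} if its head lies in a light member of $\mathcal C$ and is not popular.
\end{itemize}

\begin{lemma}\label{lem:search}
There is $\beta=\beta(\eps)>0$ with the following property. Suppose that $b\le\beta k$, that $O\ne\emptyset$, that every member of $\mathcal C$ has at most $k$ vertices, and that fewer than $\eta k|O|$ chosen arcs are lost. Then Maker wins.
\end{lemma}

We proceed in five steps.

\smallskip\noindent\emph{Step 1.} We prove Lemma~\ref{lem:ham}. Maker builds a sparse expander and then adds boosters.

\smallskip\noindent\emph{Step 2.} We begin the proof of Lemma~\ref{lem:links}. Maker claims many edges leaving the near-cliques before Breaker can take them all.

\smallskip\noindent\emph{Step 3.} Maker connects a constant proportion of these edges to the near-cliques at their ends. This gives a cycle through most of two near-cliques.

\smallskip\noindent\emph{Step 4.} We prove Lemma~\ref{lem:search}. Maker plays a depth-first search, after which almost all edges at a typical stray are still free.

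\smallskip\noindent\emph{Step 5.} We check that one of the three lemmas always applies.

\subsection{Step 1: playing inside a near-clique}

The strategy is that of Krivelevich~\cite{Kriv}, and the estimate for Breaker's degrees is due to Gebauer and Szab\'o~\cite{GS}. We give the details because our board is not complete.

\begin{proof}[Proof of Lemma~\ref{lem:ham}]
Maker first claims $2D$ edges from each vertex of $A$ to $C$. This takes $O(1)$ rounds, in which Breaker claims $o(k)$ edges.

Put $d=6+4D$. In the second phase Maker \emph{serves} every vertex of $C$ exactly $d$ times. To serve $v$, he claims a uniformly random edge among the edges of $G[C]$ at $v$ that Breaker does not own. A vertex is \emph{active} while it has been served fewer than $d$ times. Its \emph{danger} is the number of edges of $G[C]$ at it that Breaker has claimed in this phase, minus $2b$ times the number of times it has been served. Maker always serves an active vertex of largest danger.

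We first bound the danger. Let $v_g$ be any vertex that is active just before Maker's $g$th move of this phase. For $r<g$ let $v_r$ be the vertex served in round $r$, and put $J_r=\{v_r,\dots,v_g\}$. Let $a'_r$ and $a_r$ be the average danger on $J_r$ just before and just after Breaker's $r$th move. If $e_r\le b$ edges of that move lie inside $J_r$, then
\[
a_r\le a'_r+\frac{b+e_r}{|J_r|}.
\]
If $J_{r-1}=J_r$, then $a'_r=a_{r-1}-2b/|J_r|$, and so $a_r\le a_{r-1}$. Otherwise $v_{r-1}\notin J_r$. As $v_{r-1}$ had the largest danger in $J_{r-1}$, we then have $a'_r\le a_{r-1}$. Also $a'_1=0$.

So the average increases at most once for each value $j$ of $|J_r|$. Writing $f_j$ for the corresponding $e_r$, we get $a_g\le\sum_{j\le|J_1|}(b+f_j)/j$. The sets $J_r$ are nested, so $f_1+\dots+f_j\le\binom j2$. Partial summation gives $\sum_{j\le s}f_j/j\le s$ for every $s$. We take $s=\lceil k/\log k\rceil$ and use $f_j\le b$ for $j>s$. Then
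\[
a_g\le b(1+\log|C|)+s+b\log(|C|/s)\le(1-\eps+o(1))k .
\]
Since $2bd=o(k)$, Breaker owns at most $(1-\eps+o(1))k$ edges of $G[C]$ at any active vertex. Each of Maker's random choices is therefore made among at least $\eps k/2$ edges.

Put $\alpha=\eps^2/200$. Suppose that at the end of the phase a set $S\subseteq C$ of size $x$, where $1\le x\le\alpha k$, has fewer than $2x+2D$ neighbours in $C\setminus S$ in Maker's graph. Then all $dx$ choices made for $S$ landed in a set $W\supseteq S$ of size $y=3x+2D$. Here $dx\ge2y$ and $y\le\eps^2k/50$. There are at most $\binom{|C|}{y}2^y\le(6k/y)^y$ pairs $(S,W)$ for each $y$. So this happens with probability at most
\[
\sum_y\Big(\frac{6k}{y}\Big)^y\Big(\frac{2y}{\eps k}\Big)^{2y}=\sum_y\Big(\frac{24y}{\eps^2k}\Big)^y=o(1).
\]
Assume that it does not happen. Then Maker's graph on $C\cup A$ satisfies $|N(S)|\ge2|S|$ whenever $|S|\le\alpha k$. Indeed, if $S$ meets $C$ then $|N(S)|\ge2|S\cap C|+2D$, and if $\emptyset\ne S\subseteq A$ then $|N(S)|\ge2D$. In particular, every component has more than $\alpha k$ vertices.

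In the last phase Maker joins components until his graph is connected, and then claims boosters until it is Hamiltonian. The whole game lasts $O(k)$ rounds, so Breaker never owns more than $o(k^2)$ edges. At each turn at least $(\alpha k)^2/2$ pairs would serve Maker's purpose, by the size of the components or by Lemma~\ref{lem:posa}. At most $7\gamma k^2<(\alpha k)^2/4$ pairs in $C\cup A$ are non-edges of $G$. Hence a suitable free edge always exists.

This random strategy succeeds with positive probability against every strategy of Breaker. The game is finite and has perfect information, so Maker has a winning strategy.
\end{proof}

\subsection{Step 2: claiming the links}

We turn to Lemma~\ref{lem:links}. Put
\[
c=e^{-8000},\qquad M=\lceil5/c\rceil,\qquad L=50M,\qquad q=\frac{2\mu}{5\Lambda},\qquad h=\lceil k/200\rceil .
\]
Before the game we thin out $E$. Independently for each vertex, give it one of the labels \emph{left}, \emph{right}, \emph{tail} and \emph{head}, with probabilities $1/20$, $1/20$, $2/5$ and $q$ respectively, and otherwise no label. The left and the right vertices of $C_i$ form its two \emph{sides} $A_i$ and $A'_i$. A vertex of $P_i$ is \emph{fine} if both sides of $C_i$ have size between $k/25$ and $k/16$, and the vertex has at least $\sigma k/40$ neighbours in each side.

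Let $E'$ consist of the arcs $uz\in E$ such that
\begin{itemize}
\item $u$ is labelled tail and $z$ is labelled head;
\item at most $\mu k$ arcs of $E$ go from $u$ to vertices labelled head;
\item $u$ is fine, and so is $z$ unless $z\in Z$.
\end{itemize}
Given the first condition, the other two hold with probability $1-o(1)$, by Chernoff's inequality and (i). Hence $\E|E'|\ge q|E|/5$. Let $Z'$ be the set of vertices of $Z$ labelled head. By (iii),
\[
\E\big[4M\mu k(|Z'|+N)\big]\le10Mq(\mu|Z|+\Lambda N)k\le q|E|/5 .
\]
So we can fix a labelling for which $|E'|\ge4\mu km$, where $m=M(|Z'|+N)$.

In his first $m$ moves Maker claims arcs of $E'$, which we call \emph{links}. He makes sure that no two links have the same tail, and that no two links with tails in the same $P_i$ have the same head. Each link rules out at most $2\mu k$ arcs of $E'$, and Breaker claims at most $bm\le\mu km$ edges meanwhile. So Maker can always continue.

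A \emph{hub} is a vertex that is the head of a link and either lies in $Z'$ or is the head of more than $M$ links. Every other end of a link is a \emph{port}. Thus all tails of links are ports. Each port is a fine vertex of some $P_i$, lies in no side, and belongs to at most $M$ links.

Let $\Gamma$ be the multigraph whose vertices are the hubs and the indices $1,\dots,N$, and whose edges are the links. A port in $P_i$ is represented by the index $i$. This multigraph has no loops, it has $m$ edges, and
\begin{equation}\label{eq:gamma}
|V(\Gamma)|\le N+|Z'|+m/M=2m/M<cm/2 .
\end{equation}

\subsection{Step 3: anchoring the links}

From now on Maker alternates between two tasks, starting with the growth procedure below. In each task he faces bias $2b$.

\paragraph{Filling.}
Give $C_i$ a weight equal to the number of links with a port in $P_i$. Each weight is at most $2Mk$, and the weights add up to at most $2m$. At the end of Step 2, at most $4bm/h^2$ of the $C_i$ contain $h^2/4$ or more of Breaker's edges. Their total weight is $O(bm/k)=o(m)$.

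In each of the other $C_i$, every pair of disjoint $h$-sets is joined by at least $h^2/4$ free edges. Maker applies Lemma~\ref{lem:beck} to these edge sets, each with the weight of its near-clique. Those of the $C_i$ that he fails to $h$-fill have total weight at most $4m\cdot16^k\,2^{-h^2/(8b)}=o(m)$. We conclude that
\begin{equation}\label{eq:fill}
\text{for all but $o(m)$ links, $C_i$ gets $h$-filled whenever $P_i$ contains a port of the link.}
\end{equation}

\paragraph{Growth.}
A \emph{slot} consists of a link, a port $u\in P_i$ of that link, and one of the two sides of $C_i$. There are at most $4m$ slots. Maker wants to join the port of each slot to a connected set of at least $h$ vertices in its side. When he fails he declares the link \emph{dead}. The other links are \emph{live}. Note that when Maker has made $y$ growth moves and is due to make another, Breaker owns at most $b(m+2y+1)$ edges.

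In stage $0$, Maker goes through the slots of live links. For each, he claims an edge from its port to a vertex of its side, called the \emph{anchor} of the slot. No vertex may become the anchor of more than $M'=\lceil200M/\sigma\rceil$ slots. A side has at most $2Mk$ slots, so this excludes at most $\sigma k/100$ of its vertices. If no suitable edge is available, the link dies. In that case Breaker owns at least $\sigma k/100$ edges from the port to the side. Stage $0$ takes at most $4m$ moves, so it kills only $O(bm/k)=o(m)$ links.

In the later stages Maker claims edges inside the sides. By a \emph{component} we mean a component of the graph that these edges form on the vertices of the sides. For a component $Q$, let $w(Q)$ be the number of slots of live links anchored in $Q$. Call $Q$ \emph{small} if $|Q|<h$. Let $J=\lceil\log_2h\rceil$. Stage $s$, for $s=1,\dots,2^J$, is as follows.
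\begin{quote}
As long as some small component $Q$ has $|Q|<s\,w(Q)$, Maker claims an edge from $Q$ to the rest of its side. If Breaker owns all these edges, then $Q$ is \emph{blocked}, and every link with a slot anchored in $Q$ dies.
\end{quote}
After the last stage, every slot of a live link is anchored in a component of size at least $h$. Let $m_s$ be the number of live links after stage $s$, and put $x_s=m_{s-1}-m_s$. We claim that
\begin{equation}\label{eq:survive}
m_{2^J}\ge cm .
\end{equation}

First we count moves. Throughout stage $s\ge2$, all small components satisfy $|Q|\ge(s-1)w(Q)$. Throughout stage $1$ they satisfy $|Q|\ge w(Q)/M'$. Define the \emph{deficit} in stage $s$ as the sum of $\max\{0,s\,w(Q)-|Q|\}$ over the small components. It starts at no more than $4m_{s-1}$ and never increases during the stage. Each move either lowers it or merges two components of positive weight. The latter happens at most $4m$ times in all. So the number of growth moves up to the end of stage $t$ is at most
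\[
8m+4\sum_{s=1}^tm_{s-1}.
\]

Next we count Breaker's edges. Each vertex of a blocked component $Q$ has at least $k/25-11\gamma k-h\ge k/40$ neighbours in its side outside $Q$, and Breaker owns all these edges. Blocked components never change again, so they are disjoint. Hence the total size of the components blocked by the end of stage $t$ is at most
\[
\frac{80b}{k}\Big(18m+8\sum_{s=1}^tm_{s-1}\Big).
\]
A component $Q$ blocked in stage $1$ kills at most $M'|Q|$ links. So $x_1=o(m)$, and $m_1=(1-o(1))m$. A component $Q$ blocked in stage $s\ge2$ kills at most $2|Q|/s$ links.

Put $W_t=\sum_{s=2}^tsx_s$ and $\theta=1280b/k$. Since $\sum_{s=1}^tm_{s-1}=tm_t+x_1+W_t$, we obtain $W_t\le\theta(4m+tm_t+W_t)$. As $\theta=o(1)$, this gives $W_t\le2\theta(4m+tm_t)$. So for even $t$,
\[
m_{t/2}-m_t\le\frac{2W_t}{t}\le4\theta m_t+\frac{16\theta m}{t}.
\]
Applying this for $t=2,4,\dots,2^J$ gives $m_1\le e^{4\theta J}(m_{2^J}+16\theta m)$. Finally $b\le k/\log k$ and $J\le\log_2k$, so $4\theta J\le5120/\log2<7400$. This proves~\eqref{eq:survive}.

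\begin{proof}[Proof of Lemma~\ref{lem:links}]
By~\eqref{eq:fill} and~\eqref{eq:survive}, at least $cm/2$ links are live at the end and have all their ports at $h$-filled near-cliques. By~\eqref{eq:gamma}, these links contain a cycle of $\Gamma$, possibly of length two. Let $S$ be the set of ends of the links on this cycle.

At each vertex of the cycle two links meet. If this vertex is a hub, they share an end in $G$. If it is an index $i$, they have ports $u,u'\in P_i$, and we call $i$ \emph{open} if $u\ne u'$.

At least two indices are open. Indeed, a tail belongs to only one link, so $i$ is open whenever $P_i$ contains the tail of a link on the cycle. If all these tails lie in the same $P_i$, then the cycle has length two. Its two links have different heads, so its other vertex is an open index as well.

Let $i$ be open. Maker has an edge from $u$ to a component $Q\subseteq A_i$, and an edge from $u'$ to a component $Q'\subseteq A'_i$, both of size at least $h$. Put $R=C_i\setminus(A_i\cup A'_i\cup S)$. If $|R|<10h$, we join $u$ to $u'$ through one of Maker's edges between $Q$ and $Q'$. Otherwise Lemma~\ref{lem:path} gives a path of Maker's in $R$ with at least $|R|-4h-1$ vertices. Maker has an edge from $Q$ to its first $h$ vertices and an edge from $Q'$ to its last $h$ vertices. This yields a $u$--$u'$ path through at least $|R|-6h-1$ vertices of $R$.

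The interiors of these paths avoid $S$ and lie in different near-cliques. Together with the links they form a cycle in Maker's graph. For each open $i$, this cycle contains at least $|C_i|-|A_i|-|A'_i|-10h\ge0.8k$ vertices of $C_i$. So its length is at least $1.6k$.
\end{proof}

\subsection{Step 4: searching among the strays}

The observation that a depth-first search leaves most edges untouched is used for random subgraphs in~\cite{Riordan,GNS}, and~\cite{CMW} combines it with a decomposition into dense pieces. The last part of the argument is {\L}uczak's method of connected matchings~\cite{Luc}.

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Put $R=\lceil6/(\delta\eta)\rceil$. Choose $\zeta>0$ with $\zeta\le\delta\eta/6$ and $4\zeta(2R+1)\le\gamma/20$. Let $T$ be given by Lemma~\ref{lem:reg}, and let $\beta$ be small in terms of all these constants.

Let $H$ be the subgraph of $G$ induced by the strays, the popular vertices and the heavy members of $\mathcal C$. Every chosen arc that is not lost lies in $H$. There are at most $\eta|O|$ popular vertices and at most $|O|/(\delta k)$ heavy near-cliques. So the order $n$ of $H$ is at most $3|O|/\delta$.

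\paragraph{The search.}
Maker runs a depth-first search on $H$ along free edges, claiming each edge that he follows. In fewer than $n$ moves he obtains a rooted spanning forest of $H$. At his next turn, let $F$ be the graph of free edges of $H$. At most $(b+1)n$ edges have been claimed.

Every edge of $F$ joins a vertex to one of its ancestors, since a vertex is finished only when it has no free edge to an unvisited vertex. If the ends of some edge of $F$ are at distance at least $k$ in the forest, Maker claims it and wins. So assume that there is no such edge.

\paragraph{Groups and cells.}
We split $V(H)$ into \emph{groups}. While the remaining forest has a vertex with at least $Rk$ proper descendants, take a deepest such vertex $a$. The subtrees rooted at its children have at most $Rk$ vertices each. So some of them have a union $S$ with $Rk\le|S|\le2Rk$. Remove $S$ as a group, and let $U(S)$ consist of $a$ and its ancestors at distance less than $k$. When the process ends, make each remaining tree a group $S$, with $U(S)=\emptyset$. Then
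\[
\sum_S|U(S)|\le n/R\le\eta|O|/2 .
\]
An edge of $F$ from $x\in S$ to an ancestor of $x$ ends in $S\cup U(S)$. Consequently, if a vertex of $S$ lies in none of the sets $U(S')$, then all its neighbours in $F$ lie in $S\cup U(S)$.

Apply Lemma~\ref{lem:reg} to each graph $F[S\cup U(S)]$, which has at most $(2R+1)k$ vertices. A \emph{cell} of $S$ is the union of the clusters in one component of the reduced graph. In each cell we use the corresponding graph $F'$. Call a vertex of $H$ \emph{defective} if
\begin{itemize}
\item it lies in some $U(S)$, or in the set $V_0$ of its own group; or
\item more than $\gamma k/20$ edges at it have been claimed; or
\item it is popular, or is a stray with more than $\gamma k/20$ lost arcs.
\end{itemize}
A vertex in a cell of $S$ is \emph{sound} in that cell if it belongs to $S$ and is not defective. Each non-defective vertex is sound in exactly one cell. The number of defective vertices plus $\sum_S|U(S)|$ is at most
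\[
\eta|O|+2\zeta n+\frac{40(b+1)n}{\gamma k}+\eta|O|+\frac{20\eta}{\gamma}|O|\le\frac{\gamma}{9}|O| .
\]
This bounds the total number of unsound vertices over all cells. It also shows that at least $(1-\gamma/9)|O|$ strays are sound. So there is a cell $Y$ that contains $s\ge1$ sound strays and at most $\gamma s/8$ unsound vertices.

A sound vertex loses at most $\gamma k/20$ neighbours through claimed edges. It loses at most $4\zeta(2R+1)k\le\gamma k/20$ more in passing to $F'$ and deleting $V_0$. Therefore:
\begin{enumerate}
\item[(a)] a sound stray in $Y$ has at least $(1-3\gamma/20)k$ neighbours in $F'[Y]$;
\item[(b)] any other sound vertex of $Y$ lies in a heavy near-clique $C$, and has at least $(1-2\gamma)k$ neighbours in $F'[Y]$ that belong to $C$.
\end{enumerate}

\paragraph{The cell is large.}
We claim that $Y$ has more than $(1+5\gamma)k$ sound vertices. Suppose not. Then it has at most $\gamma k/4$ unsound vertices, and $|Y|\le(1+6\gamma)k$. By (b), at most one member $C$ of $\mathcal C$ contains sound vertices of $Y$, and $|C\setminus Y|\le2\gamma k$. If there is no such member, put $C=\emptyset$.

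Let $C'$ consist of $C$ and the sound strays of $Y$. Then $|C'|\le(1+8\gamma)k$. By (a), each of these strays has at least $(1-\gamma)k$ neighbours in $C'$. So $C'$ is a near-clique. It is disjoint from the other members of $\mathcal C$, and it properly contains $C$. This contradicts the choice of $\mathcal C$.

\paragraph{Building the cycle.}
Let the clusters in $Y$ have size $q$, and put $h=\lfloor\zeta q\rfloor+1$. By (a), $q\ge k/(4T)$. Any $h$-subsets of two adjacent clusters are joined by at least $\zeta h^2$ edges of $F'$, and these edges are free. There are at most $4^{(2R+1)k}$ such pairs of subsets. As $\beta$ is small, Lemma~\ref{lem:beck} allows Maker to claim an edge between every such pair. We show that he then owns a long cycle.

Split each cluster into a left part and a right part, of size $\lfloor(1-\gamma)q/2\rfloor$ each, and a reserve of size at least $\gamma q$. Form a bipartite graph on the parts by joining the left part of each cluster to the right parts of all adjacent clusters.

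Consider a vertex cover of this bipartite graph. If it contains a part of every cluster that has a sound vertex, then its size is at least $(1+5\gamma)k/q$. Otherwise it misses both parts of such a cluster. It then contains both parts of every neighbouring cluster, so its size is at least $2(1-2\gamma)k/q$ by (a) and (b). By K\H{o}nig's theorem there is a matching of size $\nu$ with $(1+5\gamma)k/q\le\nu\le T$.

Lemma~\ref{lem:path} gives a path of Maker's with at least $(1-\gamma)q-2-4h$ vertices in each matched pair of parts. Order these $\nu$ disjoint paths cyclically, and join each to the next as follows.

Take $h$ of the last $2h$ vertices of one path, lying in a single cluster. Take $h$ of the first $2h$ vertices of the next path, lying in a single different cluster. Follow a path of the reduced graph from the former cluster to the latter. Each intermediate cluster has at least $\gamma q-T\ge2h$ reserve vertices that have not been used in earlier joins. At least $h$ of them are joined by Maker's edges to the set of at least $h$ vertices reached in the previous cluster. So the target set is reached, by a path that uses at most one reserve vertex from each cluster.

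The resulting cycle has length at least
\[
\nu\big((1-\gamma)q-2-8h\big)\ge(1-2\gamma)\nu q\ge(1-2\gamma)(1+5\gamma)k\ge k+1. \qedhere
\]
\end{proof}

\subsection{Step 5: finishing the proof}

The cases below depend only on $G$, so Maker knows before the game which strategy to use.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some near-clique has more than $k$ vertices, Maker wins by Lemma~\ref{lem:ham}. So assume that the members $C_1,\dots,C_N$ of $\mathcal C$ have at most $k$ vertices each.

\smallskip\noindent\emph{Case 1: $|O|\le KN$.}
Then $N\ge1$. Put $\mu=1/(2L(K+1))$ and $D=\lceil1/\mu\rceil$. For $C\in\mathcal C$, let $A_C$ be the set of vertices outside $C$ with at least $\mu k$ neighbours in $C$. We select at least $k/2$ arcs leaving $C$.

If $|A_C|\ge D$, we select $\lfloor\mu k\rfloor$ arcs from $C$ to each of $D$ vertices of $A_C$. If $|A_C|<D$, we may assume by Lemma~\ref{lem:ham} that $|C\cup A_C|\le k$. Then every vertex of $C$ has a neighbour outside $C\cup A_C$, and we select one such arc for each vertex of $C$.

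In both situations each tail is used at most $D\le\mu k$ times, and each head receives at most $\mu k$ arcs from $C$. In total we have at least $kN/2\ge L(\mu|O|+\mu N)k$ arcs. So Lemma~\ref{lem:links} applies with $P_i=C_i$, $Z=O$, $\Lambda=\mu$ and $\sigma=1/2$.

\smallskip\noindent\emph{Case 2: $|O|>KN$, and fewer than $\eta k|O|$ chosen arcs are lost.}
Maker wins by Lemma~\ref{lem:search}.

\smallskip\noindent\emph{Case 3: $|O|>KN$, and at least $\eta k|O|$ chosen arcs are lost.}
Again $N\ge1$. Call a stray \emph{attached} if it sends at least $\lambda k$ chosen arcs into a single light near-clique, and assign it to one such near-clique. Each light near-clique is assigned at most $\delta k/\lambda\le\gamma k/2$ strays.

Suppose first that fewer than $\eta|O|/2$ strays are attached. Then the other strays have at least $\eta k|O|/2$ lost arcs. Let $E$ consist of these arcs, reversed. Their tails are not popular, so each tail is used fewer than $k/\eta$ times. Each head receives fewer than $\lambda k$ arcs from any one near-clique. Moreover
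\[
L(\lambda|O|+N/\eta)k\le\eta k|O|/2\le|E| .
\]
So Lemma~\ref{lem:links} applies with $P_i=C_i$, $Z=O$, $\mu=\lambda$, $\Lambda=1/\eta$ and $\sigma=1/2$.

Suppose finally that at least $\eta|O|/2$ strays are attached. Let $P_i$ consist of $C_i$ and the strays assigned to it, and let $Z$ be the set of the remaining strays. A stray $v\in P_i$ has fewer than $(1-\gamma)k$ neighbours in $C_i$, as otherwise $C_i\cup\{v\}$ would be a larger near-clique. So at least $\gamma k/2$ of the chosen arcs of $v$ leave $P_i$.

Let $E$ be the set of all these arcs. Each tail is used at most $k$ times, and each head receives at most $\delta k/\lambda$ arcs from any one $P_i$. Moreover
\[
L\Big(\frac{\delta}{\lambda}|Z|+N\Big)k\le\gamma\eta k|O|/4\le|E| .
\]
So Lemma~\ref{lem:links} applies with $\mu=\delta/\lambda$, $\Lambda=1$ and $\sigma=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
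If $G$ has no near-clique, then $O=V(G)$ and no arc is lost, so Lemma~\ref{lem:search} applies.

Otherwise let $C$ be a near-clique, and put $h=\lceil22\gamma k\rceil$. For small $\beta$ we have $2\cdot16^k\,2^{-h^2/(2b)}<1$, so Maker can $h$-fill $C$ by Lemma~\ref{lem:beck}. By Lemma~\ref{lem:path} he then owns a path with at least $|C|-4h-1$ vertices. He also owns an edge between its first $h$ and its last $h$ vertices. This gives a cycle of length at least $|C|-6h-1\ge(1-\eps)k$.
\end{proof}

\section{Concluding remarks and open questions}

The exact constant in the bias enters only through Lemma~\ref{lem:ham}, where Maker has to reach every vertex of a single near-clique. On boards with no near-clique, Lemma~\ref{lem:search} gives a cycle of length at least $k+1$ even against a linear bias.

The first question that we leave open is whether minimum degree can be replaced by average degree. By the Erd\H{o}s--Gallai theorem, a graph with $n$ vertices and more than $k(n-1)/2$ edges has a cycle of length at least $k+1$. Can Maker build one against bias $(1-\eps)k/\log k$? Our proof uses the minimum degree in Step 4 and in Step 5.

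Our use of the regularity lemma makes $\beta$ in Theorem~\ref{thm:linear} very small. It would be interesting to know whether, for each fixed $\beta$, the board $K_{k+1}$ asymptotically minimizes the length of the longest cycle that Maker can build against bias $\beta k$, among all boards of minimum degree $k$.

\end{document}
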